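\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ra}{\rightarrow}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

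\begin{document}

\title[Group schemes and mod $p$ representations of $\GL_2$]{Ordinary group schemes and mod $p$ representations of $\GL_2$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $L=\F_q((t))$. We construct explicit irreducible admissible supersingular representations of $\GL_2(L)$, and prove that their extensions by principal series are classified by extensions of finite group schemes over $L$. This gives a mod $p$ local Langlands correspondence for ordinary group schemes. We prove that it is compatible with modular symbols over $\F_q(t)$ for the group schemes defined by cyclotomic units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a local field whose residue field $\F_q$ has $q=p^f$ elements, let $G=\GL_2(L)$, and let $P$ be the upper triangular subgroup. When $L=\Q_p$, the irreducible mod $p$ representations of $G$ are known (\cite{BL}, \cite{Br}), and their extensions mirror the extensions between Galois characters (\cite{Co}). When $L$ is unramified of degree $f\geq2$ over $\Q_p$, a generic reducible non-split Galois representation should correspond to a successive extension of $\pi_0,\dots,\pi_f$, with $\pi_0$ a principal series and $\pi_1$ supersingular (\cite{BP}). Hu \cite{Hu} found a non-split extension of $\pi_1$ by $\pi_0$ in the cohomology of Shimura curves. Much more has been proved since (\cite{HW}, \cite{B5}), but in these works $\pi_1$ is obtained by global means; see \cite{B7} on the problem of describing it locally.

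Less is known when $L$ has characteristic $p$. Admissible supersingular representations can be produced by making choices inside injective envelopes (\cite{Pa}, \cite{She}). Hu proved that $\Ext^1_G(\pi_0,\pi_1)=0$ for every principal series $\pi_0$ and every supersingular $\pi_1$ over $\overline\F_p$ (\cite[Appendix]{Hu}), and Hauseux \cite{Ha} extended this to reductive groups. We know of no arithmetic interpretation of this vanishing, or of the group $\Ext^1_G(\pi_1,\pi_0)$. In this article we give one, in which the parameters are finite group schemes.

\medskip

From now on $p$ is odd, $L=\F_q((t))$, $\cO=\F_q[[t]]$, and representations have coefficients in a finite field $k\supseteq\F_q$. For $a=\sum a_it^i\in L$ put $a*x=\sum a_ix^{q^i}$. We let $\smatr abcd\in G$ act on the $k$-algebra $R=\bigcup_s k[[x^{1/q^s},y^{1/q^s}]]$ by
\[y\mapsto a*y+c*x,\qquad x\mapsto b*y+d*x.\]
Then $G$ acts on the local cohomology group
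\[\Omega:=H^2_{(x,y)}(R)=\bigoplus_{a,b\in\Z[1/p],\ a,b>0}k\,x^{-a}y^{-b}.\]
Let $\varphi$ denote the action of the central element $t$. If $M$ is a representation of the centre $L^\times$ and $\chi:L^\times\ra k^\times$ is a smooth character, let $M[\chi]$ be the subspace of $M/(\varphi-\chi(t))M$ on which $\cO^\times$ acts by $\chi$. For smooth characters $\chi_1\neq\chi_2$, put
\[\pi_0:=\Ind_P^G(\chi_1\otimes\chi_2),\qquad \pi_1:=\Omega[\chi_2\chi_1^{-1}]\otimes(\chi_1\circ\det).\]
We normalize class field theory so that uniformizers correspond to geometric Frobenii, and view each $\chi_i$ as an \'etale group scheme over $L$ with an action of $k$.

\begin{theorem}\label{main}
(i) The representation $\pi_1$ is admissible, absolutely irreducible and supersingular.

(ii) There is an explicit isomorphism
\[\Ext^1_G(\pi_1,\pi_0)\cong\Ext^1_L(\chi_1,\mu_p\otimes\chi_2)=H^1_\fl(L,\mu_p\otimes\chi_2\chi_1^{-1}),\]
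where $\Ext^1_L$ is taken among finite commutative group schemes over $L$ with an action of $k$. If $(\chi_1',\chi_2')\neq(\chi_1,\chi_2)$, then $\Ext^1_G(\pi_1,\Ind_P^G(\chi_1'\otimes\chi_2'))=0$.
\end{theorem}

Call $\cG$ \emph{ordinary of type $(\chi_1,\chi_2)$} if it is an extension
\[0\ra\mu_p\otimes\chi_2\ra\cG\ra\chi_1\ra0.\]
The $p$-torsion of an ordinary elliptic curve, tensored with $k$, is of this form. If $\chi_1\neq\chi_2$, let
\[0\ra\pi_0\ra\pi(\cG)\ra\pi_1\ra0\]
be the extension with the same class. In both sequences the outer terms have only scalar endomorphisms, so the middle term determines the class up to $k^\times$. Since $\pi_0$ determines $(\chi_1,\chi_2)$, we obtain:

\begin{corollary}
The map $\cG\mapsto\pi(\cG)$ is an injection from isomorphism classes of ordinary group schemes with $\chi_1\neq\chi_2$ to isomorphism classes of admissible representations of length $2$. Every extension of $\pi_1$ by $\pi_0$ arises, and $\pi(\cG)$ is split if and only if $\cG$ is.
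\end{corollary}

In this dictionary Hu's vanishing theorem corresponds to $\Ext^1_L(\mu_p\otimes\chi_2,\chi_1)=0$, which holds because such an extension is split by its identity component.

The correspondence also occurs globally. Let $\n\in\F_q[t]$ be squarefree, non-constant and prime to $t$, and let $\psi$ be a character of $(\F_q[t]/\n)^\times$ which is non-trivial on $\F_q^\times t^\Z$. The $\psi$-part of a cyclotomic unit of level $t\n$ defines a group scheme $\cG_\psi$ over $\F_q(t)$ which is ordinary over $L$. Let $\cS(\n)$ be the representation of $G$ on the mod $p$ modular symbols of level $\Gamma_1(\n)$ and arbitrary level at $t$. See \S\ref{global} for the definitions, where $k$ is taken large enough.

\begin{theorem}\label{main-global}
If $\cG_\psi$ is non-split, then $\pi(\cG_\psi|_L)$ embeds in $\cS(\n)$.
\end{theorem}

We do not treat $p=2$, the case $\chi_1=\chi_2$, or the group schemes attached to arbitrary cusp forms. As in \cite{Hu}, $\pi(\cG)$ may be only the beginning of a longer representation.

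\medskip

We claim no novelty for the idea of making representations out of formal groups. The definition of $\Omega$ imitates Colmez's model $\widetilde D/\widetilde D^+$ in \cite{Co}, and Laumon's Eisenstein series \cite{La}: $x,y$ are coordinates on the space of maps $\cO(-1)\ra\cO^2$ over the Fargues--Fontaine curve (\cite{FS}). The proofs use Tate's almost surjective traces \cite{Ta}. They also use a Carlitz module version of the cocycle of Sharifi and Venkatesh \cite{SV}, which builds on \cite{Bu} and \cite{Sha}; see \cite{FKS} for the related map over function fields.

The representation $\Omega$ is studied in \S\ref{prep}. In \S\ref{local} we compute the extensions and prove irreducibility. Admissibility is proved by a global argument in \S\ref{global}, together with Theorem \ref{main-global}.

\section{Representation theoretic preparation}\label{prep}

Let $T$ be the diagonal torus, $N$ the group of matrices $n(b)=\smatr1b01$, and $K_r=1+t^r\mathrm M_2(\cO)$. Elements of $L^\times$ always act through the centre, and $Z_1=1+t\cO$. Put
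\[h_d=\diag(1,d),\qquad \tau=h_{t^{-1}},\qquad S=\sum_{\mu\in\F_q}n(\mu)\tau,\]
and let $P'$ be the group generated by $N$ and the $h_d$. After twisting we may assume that $\chi_1=1$ and $\chi_2=\chi\neq1$. Note that $\chi$ is trivial on $Z_1$. Write $\lambda=\chi(t)$, and $M^\chi$ for the $\chi$-eigenspace of $\cO^\times$ in $M$.

\subsection{Restriction to $P$}
Let $C$ be the $y$-adic completion of $\bigcup_sk((y^{1/q^s}))$, with ring of integers $\cO_C$, maximal ideal $\m_C$, and valuation $v$ normalized by $v(y)=q/(q-1)$. Let $\cE^+\subset\cE$ be obtained from $R\subset R[1/x]$ by completing $y$-adically and inverting $y$. Thus $\cE$ is a perfect valued field containing $C$, and $v(x)=0$. The quotient
\[\cD:=\cE/\cE^+\]
is a Banach space over $C$ with orthonormal basis $x^{-a}$ ($a\in\Z[1/p]$, $a>0$). We write $O(\theta^r)$ for any element of valuation $\geq r$; the element $\theta$, of valuation $1$, is defined below.

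The group $P$ acts on $\cE$, $\cE^+$ and $\cD$. The subgroup $P'$ acts by $C$-linear isometries, and $\cO^\times$ acts by semi-linear isometries. The operator $\varphi$ is $k$-linear, and is the $q$-th power map on elements with coefficients in $\F_q$. As $H^2_{(x,y)}(R)=H^1_{(x)}(H^1_{(y)}(R))$, we have $\Omega|_P=\cD/\cD^{v\geq0}$. Put $\Omega^+=\cD/\cD^{v>0}$ and $\Omega_1=\bigoplus_{a>0}kx^{-a}$. These fit in an exact sequence of $P$-representations
\begin{equation}\label{seq}0\ra\Omega_1\ra\Omega^+\ra\Omega\ra0.\end{equation}
Both $N$ and the matrices $\diag(a,1)$ act trivially on $\Omega_1$. Modulo $\cD^{v\geq r}$, each monomial is fixed by an open subgroup of $P$, so the three terms are smooth. The matrix $\smatr0110$ permutes the monomials of $\Omega$ up to sign, so $\Omega$ is smooth for $G$. Finally $\varphi^\Z$ permutes the monomials freely, so $\varphi-\lambda$ is injective on each term of (\ref{seq}).

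\subsection{Lubin--Tate coordinates}
Let $V_n=\bigoplus_{i=1}^n\F_qt^{-i}$ and
\[e_n=e_n(x):=\prod_{b\in V_n}(x^{1/q^n}-b*y).\]
This is an $\F_q$-linear polynomial in $x^{1/q^n}$, and $e_0=x$. Put $w_n=e_n(y^{1/q})$, $u_n=e_n(y^{q^n})$ and $\theta_n=-w_n^{q-1}$. Adding the valuations of the factors gives
\[v(w_n)=1/(q-1),\qquad v(u_n)=n+v(y).\]
The decompositions $V_{n+1}=V_n\oplus\F_qt^{-n-1}$ and $tV_{n+1}=V_n\oplus\F_q$ give
\begin{equation}\label{rec}e_{n+1}=(\tau e_n)^q+\theta_n\,\tau e_n,\qquad e_{n+1}^q=e_n^q-u_n^{q-1}e_n.\end{equation}
By the second formula, $v(e_{n+1}-e_n)=1+n(1-1/q)$. Since $q\geq3$, the limit $X=\lim e_n\in\cE^+$ satisfies
\begin{equation}\label{X}X=e_n+O(\theta^{1+2n/3}).\end{equation}
In particular $X$ and all the $e_n$ are of the form $x+O(\theta)$. Put
\[\eta_r=X(y^{1/q^r}),\qquad \eta=\eta_1=\lim w_n,\qquad \theta=-\eta^{q-1}.\]

For $d\in\cO$, let $[d](Y)=d(\theta)Y+\cdots$ be the additive Lubin--Tate series over $\F_q[[\theta]]$ determined by $[t](Y)=\theta Y+Y^q$. The first formula in (\ref{rec}) gives $X=[t](\tau X)$. As $d\mapsto X(d*x)$ is $\F_q$-linear and continuous, it follows that
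\[h_dX=[d](X),\qquad n(t^{-r}d)X=X+[d](\eta_r),\qquad [t](\eta_{r+1})=\eta_r,\qquad \eta_0=0.\]
Let $L_0=k((\theta))$ and $L_n=L_0(\eta_n)$. By Lubin--Tate theory \cite{LT}, the formula $\sigma_d\eta_n=[d](\eta_n)$ identifies $\Gal(L_n/L_0)$ with $(\cO/t^n)^\times$, and the different has valuation $n-1/(q-1)$. We have $\eta_n=y^{1/q^n}+O(\theta)$, so $y^{1/q^s}=\lim_n\eta_n^{q^{n-s}}$. Hence $\bigcup L_n$ is dense in $C$ and $\sigma_dy=d*y$. So $d\in\cO^\times$ acts on $C$ by $\sigma_d$.

Define the Goss polynomials $G_j(\vartheta;Y)\in\vartheta Y\F_p[\vartheta,Y]$ by
\[\sum_{j\geq1}G_j(\vartheta;Y)U^{j-1}=\frac{\vartheta Y}{1-Y(\vartheta U+U^q)}.\]
Logarithmic differentiation of $\prod_\mu(\tau e_n+\mu w_n-U)=e_{n+1}-\theta_nU-U^q$ gives
\begin{equation}\label{goss}S(e_n^{-j})=G_j(\theta_n;e_{n+1}^{-1}),\qquad S(X^{-j})=G_j(\theta;X^{-1}).\end{equation}
The leading term of $G_j$ in $Y$ is $(\vartheta Y)^j$, there is no other term if $j\leq q$, and $G_{pj}=G_j^p$. Therefore, with $\delta_n=\theta_0\cdots\theta_{n-1}$,
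\begin{equation}\label{Sn}S^n(x^{-j})=(\delta_n/e_n)^j\qquad(1\leq j\leq q).\end{equation}
By (\ref{X}), $\theta_n/\theta=1+O(\theta^{2n/3})$. So $\delta_n/\theta^n$ converges to a unit $\rho$, with error $O(\theta^{2n/3})$. Put
\[\xi:=\eta\rho/X.\]

\begin{lemma}\label{xi}
(i) For $j=1,2$, the image of $\xi^j$ in $\cD$ is fixed by $\cO^\times$, and $h_d$ multiplies it by $d(\theta)^{-j}$ for $d\in\cO^\times$.

(ii) For $n\geq3$ there is $\rho_n\in L_n$ with $\rho_n/\rho=1+O(\theta^{2n/3})$.
\end{lemma}

\begin{proof}
(i) Since $j\leq q-1$, the image of $\eta^jx^{-j}$ is fixed by $\cO^\times$, and $[d](X)^{-j}$ has the same image as $d(\theta)^{-j}X^{-j}$. It remains to note that $\xi^j=\lim\theta^{-jn}S^n(\eta^jx^{-j})$ by (\ref{Sn}).

(ii) By (\ref{rec}), $\delta_n$ is the coefficient of $x^{1/q^n}$ in $e_n$. By Moore's identity (\cite[\S1.3]{Go}) it equals $\pm M(z_1,\dots,z_n)^{q-1}$, where $z_i=y^{1/q^i}$ and $M=\det(z_i^{q^{l-1}})_{i,l}$. In particular $v(M(z_1,\dots,z_n))=n/(q-1)$.

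Let $z_i'=\eta_n^{q^{n-i}}\in L_n$, so that $v(z_i'-z_i)\geq q^{n-i}\geq v(z_1)$. The function $M$ is additive in each variable. If its arguments have valuations at least $a_1\geq\dots\geq a_n$ in some order, then its valuation is at least $\sum q^{l-1}a_l$. Thus $M(z')-M(z)$ is a sum of terms, each having some $z_i'-z_i$ as an argument, and so having valuation at least
\[q^{n-i}+\frac{(i-1)q}{q-1}+\frac{n-i}{q-1}\geq n-1+\frac n{q-1}.\]
As $n-1\geq 2n/3$, we may take $\rho_n=\pm M(z')^{q-1}/\theta^n$.
\end{proof}

\subsection{Traces}
If $\gamma$ lies in the perfection $L_n^{\rm perf}$ and has trace $1$ under $\Gal(L_n/L_0)$, define an operator on $C$ and on $\cD$ by
\[A_\gamma(z)=\sum_d\chi(d)^{-1}d(\gamma z),\]
where $d\in\cO^\times$ runs over representatives of $(\cO/t^n)^\times$. We can choose $\gamma\in L_n$ with $v(\gamma)\geq-n$. Taking $p$-power roots, we can also choose $\gamma\in L_n^{\rm perf}$ with $v(\gamma)>-\epsilon$, for any $\epsilon>0$. Put $D=L_1^\chi$ and $D_\infty=\bigcup_s\varphi^{-s}D$. Then $A_\gamma(L_n)\subset D$ for the first choice, and $A_\gamma(L_n)\subset D_\infty$ for the second.

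Suppose that $z$ lifts an element of $(\Omega^+)^\chi$ or of $(C/\m_C)^\chi$. By compactness there is $\epsilon>0$ such that $dz-\chi(d)z=O(\theta^\epsilon)$ for all $d\in\cO^\times$. Hence, for every $n\geq 1$,
\begin{equation}\label{avg}v(A_\gamma(z)-z)>0\quad\text{whenever }v(\gamma)>-\epsilon.\end{equation}

\begin{lemma}\label{acyclic}
For every finite subgroup $V\subset N$ and every $i>0$, we have $H^i(V\times Z_1,\Omega^+)=0$. Also $H^i(Z_1,C/\m_C)=0$.
\end{lemma}

\begin{proof}
Let $\m_0$ be the maximal ideal of $k[[\theta]]^{\rm perf}$. It is flat, $\m_0^2=\m_0$, and $\m_0\otimes M=M$ for $M=\Omega^+$ and $M=C/\m_C$. So the cohomology groups also satisfy $\m_0\otimes H^i=H^i$, and it suffices to show that $\m_0$ kills them.

The higher cohomology of a semi-linear representation of a finite group is killed by the traces from the ring of scalars. The module $\Omega^+$ is semi-linear over the perfect ring $(\cE^+)^{v\geq0}$. The trace of $x^{|V|-1}$ under $V$ is $\prod_{n(b)\in V,\,b\neq0}b*y$, a non-zero element of $\cO_C$, and its $p$-power roots are traces too. So $\m_0$ kills $H^i(V,\Omega^+)$ for $i>0$. Using the integers of the fields $L_n^{\rm perf}$ in the same way, we see that $\m_0$ kills $H^i(Z_1,M)$ for every smooth semi-linear $\cO_C$-module $M$. We conclude by the Hochschild--Serre spectral sequence.
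\end{proof}

Put $\pi^+=\Omega^+[\chi]$ and $H=\Omega_1[\chi]$, and recall that $\pi_1=\Omega[\chi]$. Homology of $N$ will mean homology of the abstract group.

\begin{proposition}\label{plus}
(i) We have $\pi^+=(\Omega^+)^\chi/(\varphi-\lambda)$, and $H_i(N,\pi^+)=0$ for all $i\geq0$.

(ii) The sequence $0\ra H\ra\pi^+\ra\pi_1\ra0$ is exact.

(iii) Taking the polar part in $y$, and then replacing $y$ by $x$, gives an isomorphism $D/(\varphi-\lambda)D\cong H$.
\end{proposition}

\begin{proof}
(i) The first assertion follows from $H^1(Z_1,\Omega^+)=0$. Lemma \ref{acyclic} also shows that $(\Omega^+)^\chi$ is acyclic for each finite $V\subset N$. Hence $H^1(V,\pi^+)=0$, so $\pi^+$ is free over $k[V]$. As $N$ is the union of its finite subgroups, the higher homology vanishes. Each vector of $\pi^+$ is fixed by some $V\neq1$. It is therefore a trace under $V$, and is zero in $H_0(N,\pi^+)$.

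(ii), (iii) As a representation of $L^\times$ we have $\Omega_1\cong C/\cO_C$. Take $\chi$-eigenspaces for $\F_q^\times$ in the sequence $0\ra k\ra C/\m_C\ra C/\cO_C\ra0$. Since $\chi\neq1$, the operator $\varphi-\lambda$ is bijective on the first term. So it is injective on the other two, with the same cokernel. By Lemma \ref{acyclic} this cokernel is $Z_1$-acyclic, which gives (ii), and $H=(C/\m_C)^\chi/(\varphi-\lambda)$.

By (\ref{avg}) and the density of $\bigcup L_n$, the space $(C/\m_C)^\chi$ is the image of $D_\infty$. A geometric series shows that $\varphi-\lambda$ is bijective on $D_\infty\cap\m_C$. Hence $H=D_\infty/(\varphi-\lambda)=D/(\varphi-\lambda)$.
\end{proof}

If $1\leq j\leq q-1$ and $\chi(\mu)=\mu^{-j}$ on $\F_q^\times$, then $x^{-j}$ defines a non-zero element of $H$. In particular $H_1(N,\pi_1)\cong H$ is non-zero.

\section{Local results}\label{local}

\subsection{Extensions}
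Let $\mathbf E\subset\Ind_P^G\pi^+$ be the preimage of $\pi_1\subset\Ind_P^G(\pi_1|_P)$. It is an extension of $\pi_1$ by $\Ind_P^GH$. The group $P$ acts on $H$ by $1\otimes\chi$. So for $\kappa\in H^\vee=\Hom(H,k)$ we can push $\mathbf E$ out to an extension
\[0\ra\pi_0\ra E_\kappa\ra\pi_1\ra0.\]

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\chi'$ be a smooth character of $T$. By Proposition \ref{plus}(i), $\Hom_P(\pi^+,\chi')=0$. Moreover any extension $E$ of $\pi^+$ by $\chi'$ is split by the map $E\ra H_0(N,E)\cong\chi'$. Frobenius reciprocity and Proposition \ref{plus}(ii) now give
\[\Ext^1_G(\pi_1,\Ind_P^G\chi')=\Ext^1_P(\pi_1,\chi')=\Hom_P(H,\chi').\]
This vanishes unless $\chi'=1\otimes\chi$, and $\kappa\mapsto E_\kappa$ is an isomorphism $H^\vee\cong\Ext^1_G(\pi_1,\pi_0)$.

Identify $L$ with $\F_q((\theta))$ by $t\mapsto\theta$, and write $D=\eta^iL_0$. The operator $\varphi-\lambda$ is surjective on $D\otimes_LL^{\rm sep}$. Its kernel is spanned by $\eta^i\otimes\eta^{-i}z$, where $z\in k\otimes_{\F_q}\overline\F_q$ is an eigenvector of arithmetic Frobenius with eigenvalue $\lambda$. In our normalization $d\in\cO^\times$ corresponds to $\sigma_d$, and $t$ to the geometric Frobenius fixing all $\eta_n$ (\cite{LT}). So the kernel is the Galois character $\chi^{-1}$, and Proposition \ref{plus}(iii) gives $H\cong H^1(L,\chi^{-1})$.

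Let $L'=\F((\eta))$, with $\F\subset k$, be an extension of $L$ of degree prime to $p$ which splits $\chi$. The groups $H^1(L',\F_p)$ and $H^1_\fl(L',\mu_p)=L'^\times/L'^{\times p}$ are Pontryagin dual under the pairing $\mathrm{Tr}_{\F/\F_p}\Res(\nu\dlog g)$ (\cite[XIV, \S\S5--6]{Se1}). Taking eigenspaces for $\Gal(L'/L)$ identifies
\[H^1_\fl(L,\mu_p\otimes\chi)=(\chi\otimes L'^\times)^{\Gal(L'/L)}\]
with $H^\vee$. After rescaling by a non-zero constant, the identification is given by
\begin{equation}\label{pairing}\Bigl\langle\nu,\sum c_i\otimes g_i\Bigr\rangle=\sum c_i\,\Res(\nu\dlog g_i)\qquad(\nu\in D),\end{equation}
where residues are taken in $L_1=k((\eta))$.
\end{proof}

\subsection{Irreducibility}

\begin{theorem}\label{irred}
The representation $\pi_1|_P$ is irreducible.
\end{theorem}

Fix a non-zero $P$-stable subspace of $\pi_1$, and let $W\subset\cD$ be its preimage under $\cD\ra\Omega/(\varphi-\lambda)$. Thus $W$ is a $P$-stable $k$-subspace containing $\cD^{v\geq0}+(\varphi-\lambda)\cD$. It need not be stable under multiplication by $\theta$. The point of the proof is that $S$ and the $h_d$ supply such multiplications on suitable vectors.

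We will often use that $\diag(t^m,1)$ sends $cx^{-a}$ to $\varphi^m(c)x^{-a}$, and so multiplies valuations by $q^m$.

\begin{lemma}\label{step1}
The space $W$ contains an element $cx^{-p^ia}$ with $v(c)<0$, $1\leq a<q$ and $0\leq i<f$.
\end{lemma}

\begin{proof}
Let $\varphi$ act on $YC[Y]$ by $\varphi(cY^j)=\varphi(c)Y^{qj}$. Every $\Phi\in YC[Y]$ is congruent modulo $\varphi-\lambda$ to a unique $\Phi^\flat$ having no exponent divisible by $q$. Let $\|\Phi\|$ be the maximum of $0$ and the numbers $-v(c)$, for $c$ a coefficient of $\Phi$. Put $|\Phi|=\|\Phi^\flat\|\leq\|\Phi\|$.

Every element of $\Omega/(\varphi-\lambda)$ is the class of some $\Phi(1/x)$, and this class is non-zero if and only if $|\Phi|>0$. We note that
\begin{equation}\label{pure}|c\,\nu|>0\quad\text{if }v(c)<0\text{ and }0\neq\nu\in Yk[Y],\end{equation}
because the $\varphi^{-s}(c)$ have distinct negative valuations. Choose $\Phi$ of minimal degree $\alpha$ such that $\Phi(1/x)\in W$ and $|\Phi|>0$.

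\medskip
\textbf{Claim}: \textit{$W$ contains elements $\Phi'(1/X)$ with $\deg\Phi'\leq\alpha$ and $|\Phi'|$ arbitrarily large.}
\medskip

Let $\Phi_0$ be obtained by applying $\varphi^m$ to the coefficients of $\Phi$. Let $\Phi_{n+1}$ be the image of $\Phi_n$ under the $C$-linear map $Y^j\mapsto G_j(\theta_n;Y)$. By (\ref{goss}), $\Phi_n(1/e_n)\in W$, and hence $\Phi_n^\flat(1/e_n)\in W$. This linear map commutes with $\varphi$. In degrees $\leq\alpha$ its entries are $O(\theta)$ and its determinant has valuation at most $\alpha^2$. Therefore
\[|\Phi_0|=q^m|\Phi|,\qquad|\Phi_n|-\alpha^2\leq|\Phi_{n+1}|\leq\max(|\Phi_n|-1,0).\]
Fix $B>0$. For large $m$ there is $n$ with $B<|\Phi_n|\leq B+\alpha^2$, and $n$ tends to infinity with $m$. By (\ref{X}), $\Phi_n^\flat(1/X)\in W$ once $m$ is large enough. This proves the claim.

\medskip
Let $\log X=X+X^q/(\theta-\theta^q)+\cdots$ be the formal Lubin--Tate logarithm. Let $\varepsilon_j\in\F_q((\theta))[1/X]$ be the polar part of the Laurent series $(\log X)^{-j}$. Then $\varepsilon_{pj}=\varepsilon_j^p$, and in $\cD$ we have
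\[h_d\varepsilon_j=d(\theta)^{-j}\varepsilon_j\quad(d\in\cO^\times),\qquad S\varepsilon_j=\theta^j\varepsilon_j.\]
Indeed $\log\circ[d]=d(\theta)\log$. So the two sides of the first formula differ by a bounded power series in $X$. The two sides of the second are polynomials in $1/X$ without constant term, and have the same polar part at $\tau X=0$.

Rewrite the elements of the claim in the basis $(\varepsilon_j)$ and reduce modulo $\varphi-\lambda$. We obtain elements $\sum_{j\leq\alpha,\,q\nmid j}c_j\varepsilon_j\in W$ for which, for one fixed $j$, $v(c_j)$ is arbitrarily negative.

Let $\mathfrak A$ be the power series ring over $\F_q$ in the operators $S$ and $H_\mu=h_{1+\mu t}-1$ ($\mu\in\F_q^\times$). It acts on $\bigoplus_{j\leq\alpha}C\varepsilon_j$ and preserves the intersection with $W$. Write $j=p^ia$ with $p\nmid a$ and $i<f$. On $C\varepsilon_j$, the ring $\mathfrak A$ acts through a surjection onto $\F_q[[\theta^{p^i}]]$. In this quotient $S$ has normalized valuation $a$, and $H_\mu/H_1$ has residue $\mu^{p^i}$. So the kernels for different $j$ not divisible by $q$ are distinct, and hence incomparable. Some element of $\mathfrak A$ therefore kills all the summands but the chosen one, and is non-zero on that one. It follows that $W$ contains $c\,\F_q[[\theta^{p^i}]]\,\varepsilon_j$ for elements $c$ of arbitrarily negative valuation.

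Write $\varepsilon_a=\theta^{-r}(\nu(1/x)+O(\theta))$ with $0\neq\nu\in Y\F_q[Y]$. We can choose $c\,\varepsilon_j\in W$ of valuation in $[-p^i,0)$. Discarding the error term gives $c'\nu(1/x)^{p^i}\in W$ with $v(c')<0$. If $a\geq q$, then the coefficients of $X^{-a}$ and $X^{-a+q-1}$ in $\varepsilon_a$ are $1$ and $-a/(\theta-\theta^q)$. Then $\deg\nu<a$, and (\ref{pure}) contradicts the minimality of $\alpha$. So $a<q$, and $\nu=Y^a$.
\end{proof}

\begin{lemma}\label{step2}
For each $j\in\{1,2\}$, the space $W$ contains an element $cx^{-j}$ with $v(c)<0$.
\end{lemma}

\begin{proof}
Recall that $\sum_{\mu\in\F_q}\mu^l$ is $-1$ if $l$ is a positive multiple of $q-1$, and is $0$ for the other $l\geq0$. We have $n(\mu t^n)e_n=e_n+\mu u_n$ and $u_n^{q-1}=O(\theta^q)$. For $1\leq a\leq q$, formula (\ref{Sn}) and the binomial expansion give
\[\sum_\mu\mu^{a-1}n(\mu t^n)S^n(x^{-a})=d_n\bigl(x^{-q}+O(\theta^q)\bigr),\qquad d_n=\pm\binom{q-1}{a-1}\delta_n^au_n^{q-a}.\]
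Here $v(d_n)=qn+(q-a)v(y)$. Raise this identity to the power $p^i$, and apply it to the element $cx^{-p^ia}$ of Lemma \ref{step1}. After replacing $c$ by some $\varphi^m(c)$, we can choose $n$ with $-p^iq\leq v(cd_n^{p^i})<0$. Then $cd_n^{p^i}x^{-p^iq}\in W$. Applying $\varphi^{-1}$, we get $c'x^{-p^i}\in W$ with $v(c')<0$. Repeating the argument with $(a,i)$ replaced by $(p^i,0)$ settles the case $j=1$.

The case $j=2$ follows from the case $j=1$ in the same way, using
\[\sum_\mu\mu^{q-2}n(\mu)\tau S^n(x^{-1})=\delta_nw_n\bigl(x^{-2/q}+O(\theta)\bigr).\qedhere\]
\end{proof}

\begin{lemma}\label{step3}
We have $D\xi^j\subset W$ for $j=1,2$.
\end{lemma}

\begin{proof}
Take $cx^{-j}$ as in Lemma \ref{step2}. Replacing it by a suitable eigencomponent, we may assume that it is an eigenvector for $\F_q^\times$. By (\ref{pure}) its image in $\pi_1$ is non-zero, so the eigencharacter is $\chi$. After scaling by $k^\times$, we have $c=\eta^{-b}(1+O(\theta^\epsilon))$ with $b\in\Z[1/p]$ and $b,\epsilon>0$. By (\ref{Sn}),
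\[S^n(\varphi^m(c)x^{-j})=\eta^{-bq^m-j}\theta^{jn}\xi^j\bigl(1+O(\theta^{\epsilon q^m})+O(\theta^{2n/3})\bigr).\]
Fix $B>0$. For large $m$, choose $n$ so that this element has valuation in $[-B-2,-B)$. Then $n$ tends to infinity with $m$, so the error terms eventually lie in $\cD^{v\geq0}$.

Thus $\eta^r\xi^j\in W$ for arbitrarily negative integers $r$, and the action of $\F_q^\times$ shows that $\eta^r\in D$. Since $p\nmid j$, the elements $d(\theta)^{-j}$ ($d\in\cO^\times$) span $k[[\theta]]$ over $k$. We conclude by Lemma \ref{xi}(i).
\end{proof}

Next we need an interpolation formula. Let $e,r\geq1$ and $l\in\{1,2\}$. We have
\[\frac{[t^r](Y)}{\theta^rY}=\prod_\beta(1-Y/\beta),\]
where $\beta\in L_r$ runs over the non-zero $t^r$-torsion points. Let $g(Y)$ be the truncation to degrees $<e$ of the $l$-th power of this polynomial. Since $v(\beta)\leq1$, the coefficients of $g$ are $O(\theta^{-e})$. Expanding in partial fractions,
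\begin{equation}\label{hermite}\frac{\theta^{lr}g(Y)Y^{l-e}}{[t^r](Y)^l}=Y^{-e}+\sum_\beta\sum_{j=1}^la_{\beta,j}(Y-\beta)^{-j},\qquad a_{\beta,j}\in L_r.\end{equation}
If we substitute for $Y$ an element of $\cE$ of valuation $0$, the left side is $O(\theta^{lr-e})$.

\begin{lemma}\label{step4}
We have $D_\infty\xi\subset W$.
\end{lemma}

\begin{proof}
Since $\varphi(\xi)=\xi^q$, it suffices to prove $D\xi^e\subset W$ for $e=q^s$. Let $n$ be large, $r=\lfloor2n/3\rfloor-1$, and $1+\epsilon=\rho_n/\rho$. By Lemma \ref{xi}(ii), $\epsilon\theta^{-r}=O(\theta)$. Put
\[X'=X+\epsilon\theta^{-r}[t^r](X).\]
This is an additive polynomial in $X$ which fixes each $\beta$. So $X'-\beta=n_\beta X'$, where $n_\beta\in N$ sends $X$ to $X-\beta$. Moreover $X'\in(1+\epsilon)X(1+X^{q-1}\m_C[X])$. Hence in $\cD$ we have
\[X'^{-j}=(1+\epsilon)^{-j}X^{-j}=(\eta\rho_n)^{-j}\xi^j\]
for $j=1,2$, and, taking $e$-th powers, for $j=e$. Substituting $X'$ in (\ref{hermite}) with $l=2$, we obtain in $\cD$
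\[\xi^e+\sum_\beta\sum_{j=1}^2a'_{\beta,j}\,n_\beta\xi^j=O(\theta^{2r-e}),\qquad a'_{\beta,j}\in L_n.\]
Multiply by $c\in D$ and apply $A_\gamma$, with $\gamma\in L_n$ and $v(\gamma)\geq-n$. By Lemma \ref{xi}(i), $\cO^\times$ fixes $\xi^e=\varphi^s(\xi)$ and the $n_\beta\xi^j$. So
\[c\,\xi^e+\sum_{\beta,j}A_\gamma(ca'_{\beta,j})\,n_\beta\xi^j=O(\theta^{2r-n-e+v(c)}).\]
The sum lies in $W$ by Lemma \ref{step3}. So does the right side for large $n$, because $2r-n$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
By (\ref{hermite}) with $l=1$, the closed $C$-span of $P'\xi$ contains every $X^{-e}$. It therefore contains $\lim_r\tau^r(X^{-aq^r})=x^{-a}$ for all $a$, and so it equals $\cD$.

Let $z\in\cD$ lift an element of $(\Omega^+)^\chi$. For some $n$ we can write $z=\sum c_i\,g_i\xi+O(\theta)$, a finite sum with $g_i\in P'$ and $c_i\in L_n$. Choose $\gamma\in L_n^{\rm perf}$ as in (\ref{avg}), with $v(\gamma)>-1$. Modulo $\cD^{v\geq0}$,
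\[z\equiv A_\gamma(z)\equiv\sum A_\gamma(c_i)\,g_i\xi.\]
Hence $z\in W$ by Lemma \ref{step4}. By Proposition \ref{plus}, $(\Omega^+)^\chi$ surjects onto $\pi_1$, which finishes the proof.
\end{proof}

\begin{corollary}\label{ss}
The representation $\pi_1$ is absolutely irreducible and supersingular.
\end{corollary}

\begin{proof}
The construction commutes with finite extensions of $k$, so Theorem \ref{irred} gives absolute irreducibility. By \cite{BL}, an irreducible smooth $\overline\F_p$-representation with a central character is a character, a principal series, a twist of the Steinberg representation, or supersingular. The first two cases are excluded because $H_0(N,\pi_1)=0$. The Steinberg representation restricts to $C_c^\infty(N)$, which is free over the finite subgroups of $N$. It is excluded because $H_1(N,\pi_1)\neq0$.
\end{proof}

\section{Global results}\label{global}

Let $A=\F_q[t]$, $F=\F_q(t)$ and $\Gamma=\GL_2(A[1/t])$. The formula $a*u=\sum a_iu^{q^i}$ makes $\overline\F_q$ an $A[1/t]$-module. Let $\n\in A$ be squarefree, non-constant and prime to $t$. The $\n$-torsion $\Lambda$ of $\overline\F_q$ is free of rank one over $A/\n$; fix a generator $\zeta$. We enlarge $k$ so that it contains $\Lambda$ and the values of all characters of $(A/\n)^\times$, a group of order prime to $p$.

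The group $\Gamma$ acts on the right on the set $\Sigma$ of non-zero row vectors in $\Lambda^2$. Let $\Gamma_1=\Gamma_1(\n)$ be the stabilizer of $Q_0=(0,\zeta)$. Let $\Delta$ be the space of degree zero divisors on $\mathbb P^1(F)$ with coefficients in $k$, and write $\{\alpha,\beta\}=(\beta)-(\alpha)$. The space of modular symbols (cf. \cite{Te}) is
\[\cS(\n):=\bigcup_r\Hom(\Delta,k)^{\Gamma_1\cap K_r}.\]
By strong approximation, $G$ is the direct product of $Z_1$ and the closure of $\Gamma_1$. So the action of $\Gamma_1$ on $\cS(\n)$ extends to a smooth action of $G$ which is trivial on $Z_1$.

\subsection{A modular symbol}
Let $\widetilde{\mathbf E}\subset\Ind_P^G\Omega^+$ be the preimage of $\Omega\subset\Ind_P^G(\Omega|_P)$. For $Q=(u',u)\in\Sigma$ with $u\neq0$, define a linear form $\ell_Q$ on $\Omega^+$ by
\begin{equation}\label{ell}\ell_Q(x^{-a}y^{-b})=\begin{cases}u^{-a}u'^{-b}&\text{if }u'\neq0\text{ and }b>0,\\-u^{-a}&\text{if }u'=0\text{ and }b=0,\\0&\text{otherwise.}\end{cases}\end{equation}
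It factors through $\Omega$ if $u'\neq0$. By evaluation at $1\in G$, we view it as a linear form on $\widetilde{\mathbf E}$.

\begin{proposition}\label{symbol}
There is a map $m:\Delta\times\Sigma\ra\widetilde{\mathbf E}^\vee$, linear in the first variable, such that $m(g\delta,Qg^{-1})=g\cdot m(\delta,Q)$ for all $g\in\Gamma$, and $m(\{\infty,0\},Q)=\ell_Q$ whenever $u\neq0$.
\end{proposition}

\begin{proof}
Let $R_s=k[[x^{1/q^s},y^{1/q^s}]]$. The residue pairs regular $2$-forms on $R_s$ with $H^2_{(x,y)}(R_s)\subset\Omega$, equivariantly for $\GL_2(\F_q)$. It pairs forms having at most a simple pole along $y=0$ with $H^2_{(x,y)}(y^{1/q^s}R_s)\subset\Omega^+$, equivariantly for $P(\F_q)$. By translation, a form with at most a simple pole along one $\F_q$-rational line pairs with any element of $\widetilde{\mathbf E}$ whose values on $\GL_2(\F_q)$ lie in this subspace of $\Omega^+$. This pairing is $\GL_2(\F_q)$-equivariant.

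For $Q\in\Sigma$ and non-zero column vectors $\alpha,\beta\in\F_q^2$, put
\[z_\alpha=\bigl((y,x)\alpha-Q\alpha\bigr)^{1/q^s},\qquad\omega_Q(\alpha,\beta)=\dlog z_\alpha\wedge\dlog z_\beta.\]
The form depends only on the images of $\alpha,\beta$ in $\mathbb P^1(\F_q)$. Since $Q\alpha=0$ for at most one point of $\mathbb P^1(\F_q)$, the forms attached to $Q$ have at most a simple pole, along one common line. If $u\neq0$, expanding the geometric series shows that $\omega_Q(\infty,0)$ gives (\ref{ell}), independently of $s$. By equivariance and antisymmetry, each $\omega_Q(\alpha,\beta)$ thus defines an element of $\widetilde{\mathbf E}^\vee$. As $z_\alpha$ is linear in $\alpha$,
\[\omega_Q(\alpha,\beta)+\omega_Q(\beta,\gamma)=\omega_Q(\alpha,\gamma).\]
This defines $m$, equivariantly for $\GL_2(\F_q)$, on the subspace $\Delta_0$ of divisors supported on $\mathbb P^1(\F_q)$.

Nagao's theorem (\cite[II.1.6]{Se2}) states that $\GL_2(A)$ is the amalgam of $\GL_2(\F_q)$ and $P(A)$ along $P(\F_q)$. Since $\mathbb P^1(F)=\GL_2(A)/P(A)$, the chain complex of the associated tree shows that
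\[\Delta\cong k[\GL_2(A)]\otimes_{k[\GL_2(\F_q)]}\Delta_0.\]
So $m$ extends uniquely to a $\GL_2(A)$-equivariant map on $\Delta\times\Sigma$.

It remains to treat $h=\diag(1,t)$, which generates $\Gamma$ together with $\GL_2(A)$. Put $m'(\delta,Q)=h^{-1}m(h\delta,Qh^{-1})$. Both $m$ and $m'$ are equivariant for the group $\Gamma^0$ of matrices in $\GL_2(A)$ which are lower triangular modulo $t$. Formula (\ref{ell}) shows that $\ell_Q\circ g=\ell_{Qg}$ for $g=\diag(1,t)$ and $g=\diag(t,1)$. So $m$ and $m'$ agree on $\{\infty,0\}$; for $u=0$, conjugate by $\smatr0110$. Finally $\{\infty,0\}$ generates $\Delta$ over $\Gamma^0$. Indeed $\GL_2(A)=\Gamma^0\GL_2(\F_q)$, and $\{\infty,0\}$ generates $\Delta_0$ over the lower triangular matrices. Hence $m=m'$.
\end{proof}

Let $\psi$ be a character of $(A/\n)^\times$ which agrees with $\chi$ on $\F_q^\times t^\Z$. Summing over $a\in(A/\n)^\times$, put
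\[m_\psi(\delta)=\sum_a\psi(a)^{-1}m(\delta,aQ_0),\qquad\ell^\psi_Q=\sum_a\psi(a)^{-1}\ell_{aQ}.\]
These forms kill the image of $\varphi-\lambda$. As $\mathbf E\subset\widetilde{\mathbf E}/(\varphi-\lambda)$, we obtain a $\Gamma_1$-equivariant map $m_\psi:\Delta\ra\mathbf E^\vee$. Let $\kappa_\psi\in H^\vee$ be the restriction of $-\ell^\psi_{Q_0}$. It is induced by
\begin{equation}\label{kappa}x^{-b}\mapsto\sum_a\psi(a)^{-1}(a*\zeta)^{-b}.\end{equation}

\subsection{Admissibility}

\begin{lemma}\label{exists}
For every $\chi\neq1$, one can choose $\n$ and $\psi$ so that $\kappa_\psi\neq0$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $\lambda$, and write $\chi(\mu)=\mu^{-j}$ on $\F_q^\times$ with $1\leq j\leq q-1$. The polynomial $\sum_{i=0}^{n-1}\lambda^{-i}Y^{jq^i}$ is non-zero, has degree $<q^n$, and vanishes at $0$. So it is non-zero at $\zeta^{-1}$ for some $\zeta\in\F_{q^n}^\times$. The annihilator $\n$ of $\zeta$ divides $t^n-1$, hence is squarefree and prime to $t$.

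The function $\phi(a)=(a*\zeta)^{-j}$ on $(A/\n)^\times$ transforms by $\chi$ under $\F_q^\times$, and $\sum_{i<n}\lambda^{-i}\phi(t^i)\neq0$. So its expansion in characters involves some $\psi$ which agrees with $\chi$ on $\F_q^\times t^\Z$. For this $\psi$ we have $\kappa_\psi(x^{-j})\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Corollary \ref{ss}, and since $K_1$ is an open pro-$p$ subgroup, it suffices to show that $\pi_1^{K_1}$ is finite dimensional. We may enlarge $k$ and choose $\psi$ as in Lemma \ref{exists}.

Call a point of $\mathbb P^1(F)$ \emph{bad} if it is congruent to $\infty$ modulo $\n$, and \emph{good} otherwise. Let $\Delta'\subset\Delta$ be the $\Gamma_1$-stable subspace of divisors supported on good points. Any two points are joined by a chain of symbols $g\{\infty,0\}$ with $g\in\GL_2(A)$, and no such symbol has two bad ends. So $\Delta'$ is spanned by the following symbols, where $g\in\GL_2(A)$ and $Q=Q_0g$:
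\begin{enumerate}
\item[(a)] $g\{\infty,0\}$ with both ends good, on which $m_\psi$ takes the value $g\ell^\psi_Q$;
\item[(b)] $g\{b,0\}$ with $g\infty$ bad and $b\in A$, on which $m_\psi$ takes the value $g(1-n(b))\ell^\psi_Q$.
\end{enumerate}
These linear forms factor through $\pi_1$. In case (a) this follows from (\ref{ell}), and in case (b) it holds because $N$ acts trivially on $H$.

Let $J\subset\pi_1$ be their common kernel. It is stable under $\Gamma_1$, hence under $G$. Suppose that $J=\pi_1$. For $b\in A[1/t]$ we have $\{b,0\}\in\Delta'$, so $(1-n(b))\ell^\psi_{Q_0}=0$. By smoothness, $\ell_{Q_0}^\psi$ is then an $N$-invariant form on $\pi^+$. It vanishes by Proposition \ref{plus}(i), contradicting $\kappa_\psi\neq0$. So $J=0$ by irreducibility.

Let $w\in\pi_1^{K_1}$. The vector $g^{-1}w$ is fixed by $K_1$ and depends only on $g$ modulo $t$. Let $w^+\in\pi^+$ lift it. The map $g'\mapsto(g'-1)w^+$ is a homomorphism $P\cap K_1\ra H$. It vanishes on commutators, and in particular on $n(t^2\cO)$. So the values at $w$ of the forms (a) and (b) depend only on $g$ modulo $t\n$ and $b$ modulo $t^2$. Finitely many linear forms therefore separate the points of $\pi_1^{K_1}$.
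\end{proof}

\subsection{Cyclotomic units}
Identify $t$ with $\theta$, so that $a\mapsto[a]$ restricts to the Carlitz module over $A$. Let $\tilde\zeta\in k[[\theta]]$ be the $\n$-torsion point lifting $\zeta$. The field $F'=F(\eta,\tilde\zeta)$ is Galois over $F$ with group $\F_q^\times\times(A/\n)^\times$, where $(\mu,a)$ sends $(\eta,\tilde\zeta)$ to $(\mu\eta,[a](\tilde\zeta))$ (\cite[Ch.~12]{Ro}). Let $\Psi$ be the character $(\mu,a)\mapsto\psi(\mu/a)$. Its restriction to the Galois group of $L$ is $\chi$. The element
\[c_\psi:=\sum_a\psi(a)^{-1}\otimes\bigl(\eta-[a](\tilde\zeta)\bigr)\]
lies in $(\Psi\otimes F'^\times)^{\Gal(F'/F)}=H^1_\fl(F,\mu_p\otimes\Psi)$. It defines an extension of group schemes over $F$
\[0\ra\mu_p\otimes\Psi\ra\cG_\psi\ra k\ra0.\]
An element of $F'$ which is a $p$-th power in a completion is a $p$-th power in $F'$. So $\cG_\psi$ is split if and only if $\cG_\psi|_L$ is.

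\begin{lemma}\label{reciprocity}
Under (\ref{pairing}), the class of $\cG_\psi|_L$ corresponds to $-\lambda\kappa_\psi$.
\end{lemma}

\begin{proof}
Let $u\in\Lambda$ be non-zero, let $\tilde u$ be its torsion lift, and let $\nu\in D$ have polar part $\sum\nu_by^{-b}$. By (\ref{kappa}) it suffices to show that
\[\Res\bigl(\nu\dlog(\eta-\tilde u)\bigr)=-\sum\nu_bu^{-qb}.\]
Let $\tilde u_n$ be the $\n$-torsion point with $[t^{n-1}](\tilde u_n)=\tilde u$, and put $g_n=\eta_n-\tilde u_n$. The norm of $g_{n+1}$ to $L_n$ is $[t](g_{n+1})=g_n$. So the left side is the residue of $\nu\dlog g_n$ in $L_n=k((\eta_n))$. As $y=\eta_n^{q^n}+O(\theta^{q^n})$, for large $n$ the polar part of $\nu$ in $L_n$ is $\sum\nu_b\eta_n^{-bq^n}$.

The numbers $r_i=\Res(\eta_n^{-i}\dlog g_n)$ satisfy $r_{pi}=r_i^p$, as they do for any logarithmic form. So $r_{bq^n}$ is determined by $r_{b'}$, where $b'$ is the prime-to-$p$ part of $b$. For large $n$, $r_{b'}$ depends only on $g_n$ modulo $\theta$. We may therefore replace $g_n$ by $\eta_n-u^{1/q^{n-1}}$, and this gives $r_{bq^n}=-u^{-qb}$.
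\end{proof}

\begin{proof}[Proof of Theorem \ref{main-global}]
Let $\chi$ be the character of $L^\times/Z_1$ defined by $\psi$. By Lemma \ref{reciprocity}, $\kappa_\psi\neq0$ and $\pi(\cG_\psi|_L)\cong E_{\kappa_\psi}$. The transpose of $m_\psi$ is a map $\iota:\mathbf E\ra\cS(\n)$. It is equivariant for $\Gamma_1$ and $Z_1$, hence for $G$.

Let $g\in\GL_2(A)$, and restrict $m_\psi(g\{\infty,0\})$ to $\Ind_P^GH$. If both ends are good, the restriction is zero. Otherwise we may assume, up to sign, that $g\infty$ is bad. Then $Q_0g=aQ_0$ with $a\in(A/\n)^\times$, and the restriction is
\[\phi\mapsto-\psi(a)\,\kappa_\psi(\phi(g^{-1})).\]
So $\iota$ kills $\Ind_P^G(\ker\kappa_\psi)$, and induces a map $E_{\kappa_\psi}\ra\cS(\n)$ which is non-zero on $\pi_0$. The representation $\pi_0$ is irreducible by \cite{BL}, and $E_{\kappa_\psi}$ is non-split by Theorem \ref{main}(ii). Hence $\pi_0$ is its only irreducible sub-representation, and the map is injective.
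\end{proof}

\end{document}
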